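\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Blaschke--Santal\'o-type inequalities for convex costs,\\ assuming only centering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courtade and Wang (2025) proved that Gaussians saturate multimarginal entropy inequalities whose cost is a quadratic form $q$. We allow the cost $\phi(q)$, with $\phi$ convex and nondecreasing, and find the sharp constant whenever $q$ is a form on $(\R^d)^n$ with at most $d$ positive eigenvalues. The formula can fail if there are $d+1$. It follows that the many-body Blaschke--Santal\'o inequality, and the Kolesnikov--Werner inequality for every log-concave profile, hold as soon as all but one of the sets or functions are centered. Chen, Li, Xi and Xu (2026) recently proved these under origin symmetry. For arbitrary $q$, we also show that Gaussian saturation persists when entropy terms are added to the cost. This removes log-concavity from the inverse Brascamp--Lieb inequality of Nakamura and Tsuji.
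\end{abstract}

\section{Introduction and Main Results}

Fix Euclidean spaces $E_1,\dots,E_n$, positive weights $\mathbf c=(c_i)_{i=1}^n$, and a symmetric operator $Q$ on $E=\oplus_i E_i$ with diagonal blocks $Q_{ii}$. Put $q(x)=\langle x,Qx\rangle$. We write $\mathcal P(E_i)$ for the absolutely continuous probability measures on $E_i$ with finite second moments, and $h$ for Shannon entropy, which is $-\infty$ on laws with no density. A coupling of $(\mu_i)_{i=1}^n$ is a random vector $X=(X_1,\dots,X_n)$ with $X_i\sim\mu_i$. We call it \emph{optimal} if it maximizes $\EE q(X)$.

Extending a result of Nakamura and Tsuji \cite{NT} for even functions, Courtade and Wang \cite{CW} showed that the inequality
\begin{equation}\label{eq:CW}
\sum_{i=1}^n c_ih(\mu_i)\le \sup_{X}\ \EE q(X)+D
\end{equation}
holds for all centered $\mu_i\in\mathcal P(E_i)$ as soon as it holds for centered Gaussians. Here the supremum runs over couplings. Our main goal is to replace $q$ by a nonlinear function of $q$. The extremal measures are then no longer Gaussian, and the following notions are needed to describe them.

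\begin{definition}
The pair $(\mathbf c,Q)$ is \emph{hyperbolic} if $E_i=\R^d$ for all $i$, the weights are normalized by $\sum_i c_i=1$, and $Q$ has at most $d$ positive eigenvalues. Positive definite matrices $(A_i)_{i=1}^n$ are \emph{feasible} if $\sum_ic_i\langle x_i,A_ix_i\rangle\ge q(x)$ for all $x\in E$, and
\[
\Lambda=\Lambda(\mathbf c,Q):=\sup\Big\{\prod_{i=1}^n(\det A_i)^{-c_i/2}:\ (A_i)_{i=1}^n\text{ feasible}\Big\}.
\]
A \emph{profile} is a convex nondecreasing $\phi:\R\to\R\cup\{+\infty\}$ such that $\cZ(\phi):=\int_{\R^d}e^{-\phi(|x|^2)}dx\in(0,\infty)$.
\end{definition}

Our main result says that one coupling works for all profiles at once.

\begin{theorem}\label{thm:main}
Let $(\mathbf c,Q)$ be hyperbolic with $\Lambda<\infty$. Let $\mu_i\in\mathcal P(\R^d)$ have means $\tau_i$, and assume $q(\tau_1,\dots,\tau_n)\ge0$. Then, for every optimal coupling $X$ and every profile $\phi$,
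\begin{equation}\label{eq:main}
\sum_{i=1}^nc_ih(\mu_i)\le \EE\,\phi(q(X))+\log\big(\Lambda\,\cZ(\phi)\big).
\end{equation}
For each $\phi$ the constant is sharp, even if the expectation is maximized over all couplings. It is saturated by densities proportional to $e^{-\phi(\langle x,A_ix\rangle)}$.
\end{theorem}

The condition on the means holds for centered measures. If $Q_{nn}=0$, it suffices to center $\mu_1,\dots,\mu_{n-1}$. The choice $\phi(t)=t$ gives \eqref{eq:CW} for hyperbolic pairs, a class that includes every application made in \cite{CW}.

To state the functional form, say that a Borel function $f:E_i\to\R\cup\{+\infty\}$ has \emph{barycenter} $\tau$ if $e^{-f}$ normalizes to a probability density with mean $\tau$. It is \emph{centered} if $\tau=0$.

\begin{theorem}\label{thm:func}
Let $(\mathbf c,Q)$ be hyperbolic and let $\phi$ be a profile. Suppose that $f_1,\dots,f_n$ have barycenters with $q(\tau_1,\dots,\tau_n)\ge0$, and that $\sum_i c_if_i(x_i)\ge\phi(q(x))$ for all $x\in E$. Then
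\begin{equation}\label{eq:func}
\prod_{i=1}^n\Big(\int_{\R^d}e^{-f_i}\Big)^{c_i}\le\Lambda\int_{\R^d}e^{-\phi(|x|^2)}dx,
\end{equation}
and the constant is sharp.
\end{theorem}

Two lines of earlier work come closest to this. For $q$ proportional to $\sum_{i<j}\langle x_i,x_j\rangle$, equal weights and \emph{even} functions, \eqref{eq:func} was conjectured by Kolesnikov and Werner \cite{KW} and proved by Chen, Li, Xi and Xu \cite{CLXX}. In that setting $\phi$ need only be monotone. For $n\ge3$ without symmetry, the available result was the affine case \cite{CW}.

For $n=2$ and $q=\langle x_1,x_2\rangle$, general profiles were treated in \cite{FM,Lehec1}, with the origin at a specially chosen point. The barycenter was known to be an admissible origin for affine $\phi$ \cite{Lehec2}, and for $e^{-\phi(t)}=(1-t)_+^{p}$ and the limiting case of sets \cite{FGSZ}. The authors of \cite{FGSZ} raise the question for general profiles. To our knowledge, Theorem \ref{thm:func} is new already in this two-function setting.

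The bound on the number of positive eigenvalues cannot be raised, and convexity cannot be omitted.

\begin{proposition}\label{prop:limits}
Inequality \eqref{eq:func} can fail in each of the following situations.
\begin{enumerate}[(i)]
\item The dimension $d\geq 1$ is arbitrary, $Q$ has $d+1$ positive eigenvalues, $\phi$ is a profile, and the $f_i$ are even.
\item $n=2$, $d=1$, $q=x_1x_2$, $f_1$ is centered, and $\phi$ is nondecreasing but not convex.
\end{enumerate}
\end{proposition}

For arbitrary pairs $(\mathbf c,Q)$, we extend \eqref{eq:CW} in a different direction. The case $r=0$ below is the theorem of \cite{CW}.

\begin{theorem}\label{thm:all}
Let $(\mathbf c,Q)$ and the spaces $E_i$ be arbitrary. Let $B_1,\dots,B_r$ be linear surjections from $E$ onto Euclidean spaces, and let $a_1,\dots,a_r>0$. If
\begin{equation}\label{eq:all}
\sum_{i=1}^nc_ih(\mu_i)\le\sup_X\Big\{\EE q(X)+\sum_{j=1}^ra_jh(B_jX)\Big\}+D
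\end{equation}
holds for all centered Gaussian $\mu_i\in\mathcal P(E_i)$, then it holds for all centered $\mu_i\in\mathcal P(E_i)$. In particular, all centered $f_i$ satisfy
\begin{equation}\label{eq:IBL}
\int_Ee^{q(x)-\sum_ic_if_i(x_i)}dx\ \ge\ I_g\prod_{i=1}^n\Big(\int_{E_i}e^{-f_i}\Big)^{c_i},
\end{equation}
where $I_g$ is the best constant when the $f_i$ are positive definite quadratic forms.
\end{theorem}

Inequality \eqref{eq:IBL} was proved for even convex $f_i$ in \cite{NT}, where convexity is expected to be unnecessary. The later extensions to centered functions \cite{NT2,MNT} retain convexity.

\begin{remark}
We do not determine the sharp constant for nonlinear $\phi$ when $(\mathbf c,Q)$ is not hyperbolic, nor which nonconvex $\phi$ satisfy \eqref{eq:func}. Equality cases are characterized only in Corollary \ref{cor:sets}.
\end{remark}

\section{Applications}

Let $n\ge2$, let $\lambda_i>0$ sum to one, and set $s=\sum_i\lambda_i(1-\lambda_i)$. Throughout this section,
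\begin{equation}\label{eq:KW}
c_i=\frac{\lambda_i(1-\lambda_i)}{s},\qquad q(x)=\frac2s\sum_{i<j}\lambda_i\lambda_j\langle x_i,x_j\rangle .
\end{equation}
In the variables $\lambda_ix_i$, the form $q$ has signature $(d,(n-1)d)$, so this pair is hyperbolic.

We claim that $\Lambda=1$. The identity matrices are feasible, because $\sum_ic_i|x_i|^2-q(x)=\frac1s\sum_{i<j}\lambda_i\lambda_j|x_i-x_j|^2$. Conversely, for positive definite $A_i$ and $\theta$ uniform on the unit sphere, two applications of the AM--GM inequality give
\begin{equation}\label{eq:amgm}
\EE\, q\big(A_1^{-1/2}\theta,\dots,A_n^{-1/2}\theta\big)=\frac{2}{s}\sum_{i<j}\lambda_i\lambda_j\frac{\Tr(A_i^{-1/2}A_j^{-1/2})}{d}\ge\prod_{i}(\det A_i)^{-c_i/d}.
\end{equation}
If $(A_i)$ is feasible, the left side is at most $1$, which proves the claim.

\subsection{Application to Wasserstein barycenters}

For the pair \eqref{eq:KW}, an optimal coupling minimizes $\EE\sum_{i<j}\lambda_i\lambda_j|X_i-X_j|^2$. The law of $\sum_i\lambda_iX_i$ is then the Wasserstein barycenter of the marginals \cite{AC}. Rewriting \eqref{eq:main} in terms of relative entropy gives the following.

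\begin{corollary}
Let $\phi$ be a real-valued profile, and let $\gamma_\phi$ have density $e^{-\phi(|x|^2)}/\cZ(\phi)$. If all but at most one of the $\mu_i\in\mathcal P(\R^d)$ are centered, then their optimal coupling satisfies
\[
\EE\Big[\sum_{i=1}^nc_i\phi(|X_i|^2)-\phi(q(X))\Big]\le\sum_{i=1}^nc_iD(\mu_i\|\gamma_\phi).
\]
\end{corollary}

The integrand is nonnegative by convexity. For $\phi(t)=t/2$ this is the Talagrand-type inequality for barycenters of \cite{CW}.

\subsection{Application to geometry}

With equal weights, Theorem \ref{thm:func} gives the Kolesnikov--Werner inequality without evenness.

\begin{corollary}
Let $\rho:\R\to[0,\infty)$ be nonincreasing and log-concave, with $0<\int_{\R^d}\rho(|u|^2)^{1/n}du<\infty$. Suppose that $f_1,\dots,f_n$ have barycenters, of which at most one is nonzero. If $\prod_ie^{-f_i(x_i)}\le\rho\big(\sum_{i<j}\langle x_i,x_j\rangle\big)$ on $(\R^d)^n$, then
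\[
\prod_{i=1}^n\int_{\R^d}e^{-f_i}\le\Big(\int_{\R^d}\rho\big(\tbinom n2|u|^2\big)^{1/n}du\Big)^n .
\]
\end{corollary}

Next, let $\phi$ equal $0$ on $(-\infty,1]$ and $+\infty$ elsewhere. We write $|\cdot|$ for volume and $B_2^d$ for the unit ball.

\begin{corollary}\label{cor:sets}
Let $K_1,\dots,K_n\subset\R^d$ be bounded Borel sets of positive volume, all but at most one of which have centroid at the origin. If
\[
\sum_{i<j}\lambda_i\lambda_j\langle x_i,x_j\rangle\le\sum_{i<j}\lambda_i\lambda_j\qquad\text{for all }x_1\in K_1,\dots,x_n\in K_n,
\]
then $\prod_i|K_i|^{c_i}\le|B_2^d|$. Up to null sets, equality holds exactly when every $K_i=B_2^d$ if $n\ge3$, and when $K_1,K_2$ are mutually polar centered ellipsoids if $n=2$.
\end{corollary}

For symmetric sets and equal weights, this was conjectured by Kalantzopoulos and Saroglou \cite{KS} and is the main theorem of \cite{CLXX}. The geometric inequality in \cite{CW} requires $q(x)\le\sum_ic_ip_{K_i}(x_i)^2$ on all of $E$, where $p_K$ is the Minkowski functional. That hypothesis implies the one above. The equality cases are proved in Section \ref{sec:func}.

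\section{Proof of Theorem \ref{thm:main}}

An optimal coupling lives on a spacelike surface in a pseudo-Euclidean space. This viewpoint comes from \cite{KMW,Pass} and was brought to the present problem in \cite{CLXX}. There, the volume of an \emph{odd} spacelike graph is bounded by comparison with a maximal submanifold.

We instead prove three entropy inequalities on an arbitrary spacelike surface, each from the previous one: under a variance constraint, on a ball, and for a general convex cost. We return to couplings in the last subsection. Standard facts on Lipschitz and convex functions can be found in \cite{EG,Fed}.

\subsection{Entropy and variance on a spacelike surface}

Let $\R^{k,m}$ denote $\R^{k+m}$ with the form $[x,y]=\langle x,Jy\rangle$, where $J=\operatorname{diag}(I_k,-I_m)$, and put $\eta(x)=[x,x]$. A \emph{spacelike map} is an injective, locally Lipschitz $F:U\to\R^{k,m}$, with $U\subset\R^k$ open, such that $\eta(F(z)-F(z'))\ge0$ for all $z,z'\in U$. Its induced metric $g=DF^TJ\,DF$ is positive semidefinite almost everywhere. Let $\sigma$ be the image of $\sqrt{\det g}\,dz$ under $F$.

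For a probability measure $\nu$ on $\R^{k,m}$ with finite second moments and mean $b(\nu)$, define
\[
H(\nu)=-\int\log\frac{d\nu}{d\sigma}\,d\nu,\qquad V(\nu)=\int\eta(x-b(\nu))\,d\nu ,
\]
with $H(\nu)=-\infty$ unless $\nu\ll\sigma$. When $\nu\ll\sigma$ we have $V(\nu)=\frac12\iint\eta(x-y)\,d\nu\, d\nu\ge0$. Two facts will be used repeatedly.

\begin{enumerate}[(a)]
\item Suppose $\eta(x)=|Px|^2-|P'x|^2$ for a linear isomorphism $(P,P')$ onto $\R^k\times\R^m$. Then $P\circ F$ is injective and $|\det D(P\circ F)|\ge\sqrt{\det g}$. By the area formula, $P\sharp\sigma$ is dominated by Lebesgue measure, and $H(\nu)\le h(P\sharp\nu)<\infty$. In particular, $\sigma$ is finite on compact sets, so $H$ is weakly upper semicontinuous on the probability measures carried by a fixed compact set.
\item Where $g>0$, the tangent space is a maximal positive subspace, so its orthogonal complement is negative definite. A Lipschitz function has zero differential almost everywhere on a level set. Hence $\sigma$ vanishes on $\{\eta=1\}$, and on $\{x:[\beta,x]=0\}$ whenever $\beta\neq0$ and $\eta(\beta)=0$.
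\end{enumerate}

The next proof is a second variation under linear tilts. It is in the spirit of stochastic localization \cite{Eldan} and of Klartag's perturbation argument for volume products \cite{Klartag}.

\begin{lemma}\label{lem:var}
If $H(\nu)>-\infty$, then $H(\nu)\le\frac k2\log\big(2\pi e\,V(\nu)/k\big)$. Equality forces $\nu$ to lie on an affine $k$-plane whose direction is positive definite for $\eta$.
\end{lemma}

\begin{proof}
Let $C$ be the covariance matrix of $\nu$, and let $\alpha_1\ge\alpha_2\ge\cdots$ be the eigenvalues of $C^{1/2}JC^{1/2}$. They sum to $V(\nu)$, and $\alpha_j\le0$ for $j>k$.

We first bound $H$ in terms of the $\alpha_j$. With $C_\epsilon=C+\epsilon I$, the matrix $C_\epsilon^{1/2}JC_\epsilon^{1/2}$ has orthonormal eigenvectors $e_j$ and nonzero eigenvalues $\alpha_j^\epsilon$, of which the first $k$ are positive. The coordinates $\xi_j(x)=|\alpha^\epsilon_j|^{1/2}\langle e_j,C_\epsilon^{-1/2}x\rangle$ satisfy $\eta=\sum_{j\le k}\xi_j^2-\sum_{j>k}\xi_j^2$ and $\operatorname{Var}_\nu\xi_j\le|\alpha_j^\epsilon|$. Apply (a) with $P=(\xi_1,\dots,\xi_k)$, bound the entropy by that of a Gaussian, and let $\epsilon\downarrow0$. This gives
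\begin{equation}\label{eq:eig}
H(\nu)\le\frac12\sum_{j=1}^k\log(2\pi e\,\alpha_j).
\end{equation}

Now let $\delta\geq 0$ with $V(\nu)+\delta>0$. Suppose that $\nu$ maximizes $H-\frac k2\log(V+\delta)$ among measures having a bounded density with respect to $\nu$. We claim that
\begin{equation}\label{eq:second}
\alpha_1\le (V(\nu)+\delta)/k .
\end{equation}
Take a bounded $\ell$ with $\int\ell\,d\nu=0$, and put $\nu_\pm=(1\pm t\ell)\nu$ and $v=\int\ell(x)\,x\,d\nu$. Then
\[
\frac{H(\nu_+)+H(\nu_-)}2=H(\nu)-\frac{t^2}2\int\ell^2d\nu+o(t^2),\qquad \frac{V(\nu_+)+V(\nu_-)}2=V(\nu)-t^2\eta(v).
\]
Maximality and the concavity of the logarithm give $k\,\eta(v)\le(V(\nu)+\delta)\int\ell^2d\nu$. By density, this holds for all mean-zero $\ell\in L^2(\nu)$. Linear choices of $\ell$ yield $kCJC\le(V(\nu)+\delta)C$, which is \eqref{eq:second}.

For $\delta>0$, the functional $H-\frac k2\log(V+\delta)$ attains its maximum over the probability measures on any closed ball of positive $\sigma$-measure. By \eqref{eq:eig} and \eqref{eq:second}, that maximum is at most $\frac k2\log(2\pi e/k)$. Letting $\delta\downarrow0$ proves the inequality for compactly supported $\nu$. Conditioning on large balls extends it to all $\nu$.

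If equality holds, then \eqref{eq:second} applies with $\delta=0$, and \eqref{eq:eig} forces $\alpha_1=\dots=\alpha_k=V(\nu)/k>0$. The other eigenvalues are nonpositive and sum to zero, so they vanish. Thus $\eta$ is nonnegative on the range of $C$ and has $k$ positive directions there. A nonnegative subspace has dimension at most $k$, so this range is a positive definite $k$-plane.
\end{proof}

\subsection{The inequality on a ball}

From now on, $F$ takes values in $\R^{d,m}$. By Archimedes' theorem, the uniform measure on $B_2^d$ is a projection of the uniform measure on $S^{d+1}$. We imitate this on the surface and then pass to the cone, by a construction that respects centering.

\begin{lemma}\label{lem:ball}
Suppose that $\eta\le s$ holds $\nu$-almost everywhere and that $\eta(b(\nu))\ge0$. Then $e^{H(\nu)}\le|B_2^d|\,s_+^{d/2}$. For $s=1$, equality forces $\nu$ to be uniform on the unit ball of a positive definite linear subspace of dimension $d$.
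\end{lemma}

\begin{proof}
By scaling and monotonicity in $s$, it suffices to treat $s=1$. Assume $H(\nu)>-\infty$. By (b), we may shrink $U$ so that $\eta(F)<1$ on it. Put $a=\sqrt{1-\eta(F)}$ and
\[
\widetilde F(z,\zeta)=\big(a(z)\,\zeta,\ |\zeta|F(z)\big)\in\R^2\times\R^{d,m}=\R^{d+2,m},\qquad z\in U,\quad \zeta\in\R^2\setminus\{0\}.
\]
In polar coordinates $\zeta=re^{i\vartheta}$ we have $\widetilde F=r\,\Theta(z,\vartheta)$ with $\eta(\Theta)=1$. Any two values of $\Theta$ satisfy $\eta(\Theta-\Theta')\ge0$, that is, $[\Theta,\Theta']\le1$. Hence $\eta(r\Theta-r'\Theta')\ge(r-r')^2$. The map $\widetilde F$ is injective, so it is spacelike. Its metric is
\[
\widetilde g=dr^2+r^2\big(g+da^2+a^2d\vartheta^2\big).
\]
At a point where $g>0$, let $x^\top$ be the tangential component of $x=F(z)$. Since $a\,da=-[x^\top,dF]$ and the normal space is negative definite,
\[
a^2|da|_g^2=\eta(x^\top)\ge\eta(x)=1-a^2 .
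\]
Therefore $a^2\det(g+da^2)=a^2(1+|da|_g^2)\det g\ge\det g$. In the coordinates $(z,\zeta)$, this says that
\begin{equation}\label{eq:jac}
\sqrt{\det\widetilde g}\ge|\zeta|^d\sqrt{\det g}.
\end{equation}

Let $F(Z)\sim\nu$, and let $\zeta$ be independent of $Z$ with density $|B_2^d|(2\pi)^{-(d+2)/2}|\zeta|^de^{-|\zeta|^2/2}$, so that $\EE|\zeta|^2=d+2$. The law $\widetilde\nu$ of $\widetilde F(Z,\zeta)$ has mean $(0,\EE|\zeta|\,b(\nu))$. Using \eqref{eq:jac} for the first inequality,
\[
H(\widetilde\nu)\ge H(\nu)-\log|B_2^d|+\frac{d+2}2\log(2\pi e),\qquad V(\widetilde\nu)=d+2-(\EE|\zeta|)^2\eta(b(\nu))\le d+2 .
\]
Lemma \ref{lem:var} with $k=d+2$ now gives $H(\nu)\le\log|B_2^d|$.

In case of equality, the affine hull of the support of $\widetilde\nu$ is a positive definite $(d+2)$-plane. It is invariant under dilations and under rotations of the first factor. So it equals $\R^2\times W$, where $W$ is a positive definite linear subspace of dimension $d$ that carries $\nu$. Apply (a) with the orthogonal projection onto $W$. The entropy of $\nu$ relative to Lebesgue measure on $(W,\eta)$ is then at least $\log|B_2^d|$. As $\nu$ lives on the unit ball of $W$, it is uniform there.
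\end{proof}

\subsection{Convex costs}

It is natural to decompose $e^{-\phi(\eta)}$ into its level sets, but these need not be centered. We correct this by tilting them, much as in quantile regression \cite{KB}. The key point is to use only \emph{null} tilts, which move the center of a ball without changing its radius.

\begin{lemma}\label{lem:convex}
Let $F:\R^d\to\R^{d,m}$ be spacelike, and let $\nu_0$ be compactly supported with $\eta(b(\nu_0))\ge0$. For every profile $\phi$,
\[
H(\nu_0)\le\int\phi(\eta(x))\,d\nu_0+\log\cZ(\phi).
\]
\end{lemma}

\begin{proof}
Assume $H(\nu_0)>-\infty$. The lower semicontinuous hull of $\phi$ is an increasing limit of real-valued profiles, and their constants $\cZ$ converge to $\cZ(\phi)$. Also, adding $\epsilon t$ to $\phi(t)$ decreases $\cZ$. So we may assume that $\phi$ is an increasing bijection of $\R$.

Appending constant negative coordinates to $F$ preserves $H$ and can only decrease $\eta$. We may thus assume that $\eta(b(\nu_0))=0$ and $m\ge2$.

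We prove the lemma when $d,m\ge2$, and when $d=m=1$. The case $d=1$, $m\geq2$ is reduced to the latter at the end. In the first two cases,
\begin{equation}\label{eq:span}
\text{if }\eta(b)=0,\text{ then }b^\perp\text{ is spanned by its null vectors.}
\end{equation}
Indeed, an indefinite space is spanned by its null vectors. This covers $b=0$, and for $b\ne0$ the quotient $b^\perp/\R b$ has signature $(d-1,m-1)$, so it is indefinite or trivial.

Let $\Sigma$ be a closed Euclidean ball that carries $\nu_0$, and put $y(x)=\phi(\eta(x))$. Fix $\delta>0$ and a convex $C^1$ function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[\delta,\infty)$. Then $t_+-\delta\le\chi(t)\le t_+$. Call $(\nu,\beta)$ \emph{admissible} if $\nu$ is a probability measure on $\Sigma$ and $\eta$ vanishes on $\operatorname{span}\{b(\nu),\beta\}$. For $w\in\R$, set
\[
G_w(\nu,\beta)=H(\nu)-w-\int\chi\big(y(x)-[\beta,x]-w\big)\,d\nu,\qquad G(w)=\sup_{(\nu,\beta)\text{ admissible}}G_w(\nu,\beta).
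\]
The function $G$ is finite and $1$-Lipschitz, and $G(w)\le\log\sigma(\Sigma)-w$. Testing with $(\nu_0,0)$ gives
\begin{equation}\label{eq:start}
G(w_0)\ge H(\nu_0)-\int y\,d\nu_0,\qquad w_0:=\min_\Sigma y .
\end{equation}

\emph{Step 1: the supremum is attained.} Let $(\nu_j,\beta_j)$ be a maximizing sequence, with $\nu_j\to\nu$ weakly. The entropies $H(\nu_j)$ are bounded below, so $\nu\ll\sigma$. The integrals $\int[\beta_j,x]_-\,d\nu_j$ are bounded and $\int[\beta_j,x]\,d\nu_j=0$, so $\int|[\beta_j,x]|\,d\nu_j$ is bounded. If $|\beta_j|\to\infty$ along a subsequence, a limit point $\beta_\infty$ of $\beta_j/|\beta_j|$ would be a nonzero null vector with $[\beta_\infty,x]=0$ $\nu$-almost everywhere. This contradicts (b). Hence $(\beta_j)$ is bounded, and upper semicontinuity provides a maximizer $(\nu,\beta)$.

For this maximizer, write $b=b(\nu)$ and $N=\operatorname{span}\{b,\beta\}$, and put
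\[
\psi(x)=1-\chi'\big(y(x)-[\beta,x]-w\big)\in[0,1],\qquad \theta=\theta(w)=\int\psi\,d\nu .
\]

\emph{Step 2: varying $\beta$ shows that $\int\psi(x)\,x\,d\nu\in N$.} The vector $\beta$ maximizes the $C^1$ function $G_w(\nu,\cdot)$ on the cone $\mathcal C=\{\beta'\in b^\perp:\eta(\beta')=0\}$. The differential at $\beta$ is $[\,\cdot\,,v]$, where $v=b-\int\psi x\,d\nu$. If $\beta\notin\R b$, then $\mathcal C$ is a smooth hypersurface of $b^\perp$ near $\beta$, and Lagrange's rule gives $v\in N$. If $\beta\in\R b$, then $\beta+t\beta'\in\mathcal C$ for all $\beta'\in\mathcal C$ and $t\in\R$. So $v\perp\mathcal C$, and $v\in\R b$ by \eqref{eq:span}.

\emph{Step 3: varying $\nu$ shows that}
\begin{equation}\label{eq:theta}
\theta\, e^{G(w)}\le e^{-w}\,\big|\{u\in\R^d:\phi(|u|^2)\le w+\delta\}\big| .
\end{equation}
We may assume $\theta>0$. Let $\nu'=\psi\nu/\theta$ and $p=d\nu/d\sigma$. By Step 2, the measure $(1+t\psi)\nu/(1+t\theta)$ has its mean in $N$ for small $|t|$, so it forms an admissible pair with $\beta$. Differentiating $G_w$ along this path at $t=0$ gives
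\[
\int\Big(-\log p-w-\chi\big(y-[\beta,x]-w\big)\Big)\,d\nu'=G(w).
\]
Since $\chi\ge0$ and $\psi\le1$, it follows that
\[
H(\nu')=\int(-\log p-\log\psi+\log\theta)\,d\nu'\ge G(w)+w+\log\theta .
\]
On the other hand, $y(x)\le w+\delta+[\beta,x]$ wherever $\psi>0$. Let $s=\phi^{-1}(w+\delta)$, and let $2\kappa$ be a supergradient of the concave function $\phi^{-1}$ at $w+\delta$. Then $\eta(x)\le s+2\kappa[\beta,x]$ holds $\nu'$-almost everywhere. As $\beta$ is null, this reads $\eta(x-\kappa\beta)\le s$. Moreover, $b(\nu')-\kappa\beta\in N$ is null. Lemma \ref{lem:ball}, applied to $F-\kappa\beta$, gives $e^{H(\nu')}\le|B_2^d|s_+^{d/2}$. This proves \eqref{eq:theta}.

\emph{Step 4: integration in $w$.} The differentiable function $w'\mapsto G_{w'}(\nu,\beta)$ lies below $G$ and touches it at $w$. So $G'(w)=-\theta(w)$ wherever $G$ is differentiable. Since $e^{G(w)}\to0$ as $w\to\infty$, \eqref{eq:theta} and the layer cake formula give
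\[
e^{G(w_0)}=\int_{w_0}^\infty\theta(w)\,e^{G(w)}dw\le\int_\R e^{-w}\big|\{u:\phi(|u|^2)\le w+\delta\}\big|\,dw=e^\delta\cZ(\phi).
\]
Combine this with \eqref{eq:start} and let $\delta\downarrow0$.

\emph{Reduction of $\R^{1,m}$ to $\R^{1,1}$.} Let $F(Z)\sim\nu_0$. The first coordinate of $F$ is continuous and injective, and we may take it to be increasing. Since $b(\nu_0)$ is null, there are linear coordinates $(\xi,\upsilon,\omega)\in\R\times\R\times\R^{m-1}$ with the following properties:
\begin{itemize}
\item $\eta=\xi\upsilon-|\omega|^2$;
\item $\EE\xi(Z)=0$ and $\EE\omega(Z)=0$, where the coordinates are viewed as functions of $z$ through $F$;
\item $F'$ lies almost everywhere in the convex cone $\mathcal K=\{\xi\ge0,\ \upsilon\ge0,\ \eta\ge0\}$.
\end{itemize}
Define $\upsilon_1$ by $\upsilon_1'=|\omega'|^2/\xi'$ (with $0/0=0$) and $\EE\upsilon_1(Z)=0$. Note that $0\le\upsilon_1'\le\upsilon'$. Put
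\[
F_0=(\xi,\upsilon-\upsilon_1)\in\R^{1,1},\qquad F_1=(\xi,\upsilon_1,\omega)\in\R^{1,m},\qquad\text{so that}\qquad\eta(F)=\eta(F_0)+\eta(F_1).
\]
Both coordinates of $F_0$ are nondecreasing. If $\xi$ is constant on an interval, so are $\omega$ and $\upsilon_1$, so $F_0$ is injective. Thus $F_0$ is spacelike. It has the same metric as $F$, and $F_0(Z)$ has a null mean. It therefore suffices to show that $\EE\phi(\eta(F))\ge\EE\phi(\eta(F_0))$.

The increments of $F_1$ lie in $\mathcal K$, and $\EE F_1(Z)=0$. So, given that $Z$ lies in a half-line or in all of $\R$, the conditional mean of $F_1(Z)$ lies in $\pm\mathcal K$, and the conditional law has $V\geq0$. Hence $\EE[\eta(F_1);A]\ge0$ for every such event $A$.

We may replace $\phi$ on $(-\infty,0]$ by its tangent at $0$, since this lowers $\phi$ and preserves $\cZ(\phi)$. Then $\phi'(\eta(F_0))$, with $\phi'$ the left derivative, is a positive constant plus a nonnegative mixture of the indicators of $\{\eta(F_0)>t\}$, $t\ge0$. Each of these sets is a union of at most two disjoint half-lines. Therefore
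\[
\EE\phi(\eta(F))-\EE\phi(\eta(F_0))\ge\EE\big[\phi'(\eta(F_0))\,\eta(F_1)\big]\ge0. \qedhere
\]
\end{proof}

\subsection{From optimal couplings to spacelike surfaces}\label{sec:OT}

Let $(\mathbf c,Q)$ be hyperbolic with $\Lambda<\infty$. Choose a linear map $S=(S_+,S_-):E\to\R^{d,m}$ with $\eta(Sx)=q(x)$.

We first note that $Q_{ii}\ge0$ for all $i$. Suppose instead that $\langle v,Q_{11}v\rangle<0$ for a unit vector $v$. Take $A_1=\epsilon\, vv^T+M(I-vv^T)$, and $A_i=MI$ for $i\geq2$. For a fixed large $M$, the form $\sum_ic_i\langle x_i,A_ix_i\rangle-q(x)$ is positive definite, uniformly in $\epsilon>0$. Letting $\epsilon\downarrow0$ would give $\Lambda=\infty$.

\begin{lemma}\label{lem:OT}
Let $X$ be a bounded optimal coupling with densities $p_i$ for its marginals. There is a spacelike map $F:\R^d\to\R^{d,m}$ such that the law $\nu$ of $SX$ satisfies
\[
\sum_{i=1}^nc_ih(X_i)\le H(\nu)+\log\Lambda .
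\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the support of $X$, and let $\Omega\subset\R^d$ be a closed ball such that $\Gamma$ lies in the interior of $\Omega^n$. Multimarginal Kantorovich duality \cite{Kellerer} provides continuous $f_i$ on $\Omega$ with $\sum_ic_if_i(x_i)\ge q(x)$ on $\Omega^n$, and with equality on $\Gamma$. Replace each $c_if_i(x_i)$ in turn by the maximum of $q(x)-\sum_{j\ne i}c_jf_j(x_j)$ over the other variables. Since $Q_{ii}\ge0$, this makes every $f_i$ convex.

By Alexandrov's theorem, for almost every value $x\in\Gamma$ of $X$, each $f_i$ has a second-order expansion at $x_i$, with Hessian $2A_i\geq0$. The point $x$ is an interior minimum of $\sum_ic_if_i-q$. Hence $c_i\nabla f_i(x_i)=2(Qx)_i$, and $(A_i+\epsilon I)$ is feasible for every $\epsilon>0$. Consequently
\begin{equation}\label{eq:feas}
A_i>0\qquad\text{and}\qquad\prod_i(\det A_i)^{-c_i/2}\le\Lambda .
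\end{equation}
For such $x$ and every $y\in\Gamma$,
\begin{equation}\label{eq:breg}
q(y-x)=\sum_ic_i\big(f_i(y_i)-f_i(x_i)-\langle\nabla f_i(x_i),y_i-x_i\rangle\big).
\end{equation}
By convexity and $A_i>0$, the right side is at least a positive multiple of $|y-x|^2$, with a constant depending only on $x$. So $X$ lies almost surely in the union of the increasing compact sets
\[
\Gamma_j=\{x\in\Gamma:\ q(y-x)\ge|y-x|^2/j\ \text{ for all }y\in\Gamma\}.
\]
On this union, $S_+$ is injective. Its inverse $T$ is Lipschitz on each $S_+\Gamma_j$, and $S_-T$ is $1$-Lipschitz. By Kirszbraun's theorem, $S_-T$ extends to a $1$-Lipschitz map $u$ on $\R^d$. Put $F(z)=(z,u(z))$ and $Z=S_+X$. Then $F$ is spacelike, $X=T(Z)$, and $SX=F(Z)$. Since $T_1$ maps null sets to null sets and $X_1$ has a density, $Z$ has a density $p$.

Almost surely, $Z$ is a density point of some $S_+\Gamma_j$, the restriction of $T$ to that set has a differential $L=(L_1,\dots,L_n)$ at $Z$, and $DF(Z)=SL$. Expanding \eqref{eq:breg} to second order there gives
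\[
g=L^TQL=\sum_ic_iL_i^TA_iL_i .
\]
By the area formula, almost surely each $L_i$ is invertible and $p_i(X_i)\ge p(Z)/|\det L_i|$. The concavity of $\log\det$ and \eqref{eq:feas} yield
\[
\sqrt{\det g}\ge\prod_i\big(|\det L_i|\sqrt{\det A_i}\big)^{c_i}\ge\Lambda^{-1}\prod_i|\det L_i|^{c_i}>0 .
\]
Thus $\nu\ll\sigma$, and almost surely $\frac{d\nu}{d\sigma}(SX)=p(Z)/\sqrt{\det g}\le\Lambda\prod_ip_i(X_i)^{c_i}$. Take logarithms and expectations.
\end{proof}

We also need a truncation that preserves the mean.

\begin{lemma}\label{lem:trunc}
Let $\pi$ be a probability measure with mean $\tau$, and let $C_1\subset C_2\subset\cdots$ be bounded Borel sets with $\pi(\bigcup_j C_j)=1$. For large $j$, there are probability measures $\pi_j=w_j1_{C_j}\pi$ with mean $\tau$, where $w_j\to1$ uniformly.
\end{lemma}

\begin{proof}
Fix $j_0$ such that $M=\int_{C_{j_0}}(x-\tau)(x-\tau)^Td\pi$ is invertible on the span of $\operatorname{supp}\pi-\tau$. The vectors $e_j=\int_{C_j}(x-\tau)\,d\pi$ lie in this span and tend to $0$. Take $w_j$ proportional to $1-1_{C_{j_0}}(x)\langle M^{-1}e_j,x-\tau\rangle$.
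\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is bounded, \eqref{eq:main} follows from Lemmas \ref{lem:OT} and \ref{lem:convex}, because $\eta(\EE SX)=q(\tau)\ge0$.

In general, we may assume that the $h(\mu_i)$ and $\EE\phi(q(X))$ are finite. Apply Lemma \ref{lem:trunc} to the law $\pi$ of $X$, with $C_j$ the ball of radius $j$. Each $\pi_j$ is optimal for its own marginals. Otherwise a small multiple of it could be exchanged for a better coupling inside $\pi$. So \eqref{eq:main} holds for $\pi_j$. The marginals of $\pi_j$ have densities with respect to the $\mu_i$ that tend boundedly to $1$, so both sides converge by dominated convergence.

For sharpness, let $(A_i)$ be feasible, put $f_i(x_i)=\phi(\langle x_i,A_ix_i\rangle)$, and let $\mu_i$ have density proportional to $e^{-f_i}$. Convexity and monotonicity of $\phi$ give
\begin{equation}\label{eq:sharp}
\sum_ic_if_i(x_i)\ge\phi(q(x)),\qquad\prod_i\Big(\int e^{-f_i}\Big)^{c_i}=\cZ(\phi)\prod_i(\det A_i)^{-c_i/2}.
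\end{equation}
Since $h(\mu_i)=\int f_i\,d\mu_i+\log\int e^{-f_i}$, every coupling satisfies
\[
\sum_ic_ih(\mu_i)\ge\EE\phi(q(X))+\log\Big(\cZ(\phi)\prod_i(\det A_i)^{-c_i/2}\Big).
\]
Now take the supremum over feasible $(A_i)$.
\end{proof}

\section{Proofs of Theorem \ref{thm:func} and Corollary \ref{cor:sets}}\label{sec:func}

\begin{proof}[Proof of Theorem \ref{thm:func}]
Sharpness follows from \eqref{eq:sharp}. For the inequality, assume $\Lambda<\infty$. Apply Lemma \ref{lem:trunc} to the normalization of $e^{-f_i}$, with $C_j=\{|x|\le j,\ |f_i|\le j\}$. This gives compactly supported measures $\mu_{i,j}$ with mean $\tau_i$ and
\begin{equation}\label{eq:trunc}
h(\mu_{i,j})=\int f_i\,d\mu_{i,j}+\log\int e^{-f_i}+o(1)\qquad(j\to\infty).
\end{equation}
Every coupling of these measures satisfies $\EE\phi(q(X))\le\sum_ic_i\int f_i\,d\mu_{i,j}<\infty$. Insert this and \eqref{eq:trunc} into \eqref{eq:main}, cancel, and let $j\to\infty$.
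\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Let $X$ be an optimal coupling of the uniform measures on the $K_i$. Then $q(X)\le1$ and $q(\EE X)=0$. Lemmas \ref{lem:OT} and \ref{lem:ball} give $\sum_ic_i\log|K_i|\le H(\nu)\le\log|B_2^d|$.

Suppose equality holds. The form \eqref{eq:KW} is nondegenerate, so $S$ can be taken invertible. By Lemma \ref{lem:ball}, $X$ is then a linear image of a vector uniform on $B_2^d$. Hence $K_i=A_i^{-1/2}B_2^d$ up to null sets, for some $A_i>0$ with $\prod_i(\det A_i)^{c_i}=1$. By continuity, $q\le1$ on the product of these ellipsoids, so both sides of \eqref{eq:amgm} equal $1$. Equality in the AM--GM inequalities gives $A_i^{-1/2}A_j^{-1/2}=I$ for all $i\neq j$. For $n=2$ the ellipsoids are thus mutually polar, and for $n\ge3$ every $A_i=I$. The converse is immediate.
\end{proof}

\section{Proof of Proposition \ref{prop:limits}}

(i) Let $n=2(d+1)$ and $c_i=1/n$. Let $v_1,\dots,v_n$ be the union of two orthonormal bases of $\R^{d+1}$. Choose them so that no $y\neq0$ has all $|\langle y,v_i\rangle|$ equal. A generic choice works, because each basis has only finitely many diagonals. Let $U_i:\R^d\to v_i^\perp$ be linear isometries, so that $\frac1n\sum_iU_iU_i^T=\frac d{d+1}I$. Put
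\[
q(x)=\frac{d+1}d\Big|\frac1n\sum_iU_ix_i\Big|^2 .
\]
This form has $d+1$ positive eigenvalues. By Cauchy--Schwarz, $q(x)\le\frac1n\sum_i|x_i|^2$, with equality only if $x_i=U_i^Ty$ for a common $y$. Since $|U_i^Ty|^2=|y|^2-\langle y,v_i\rangle^2$, such $x_i$ cannot all be unit vectors. Hence $q\le1$ on $(RB_2^d)^n$ for some $R>1$.

Next, let $(A_i)$ be feasible and put $M=\frac1n\sum_iU_iA_i^{-1/2}U_i^T$. Testing feasibility on $x_i=A_i^{-1/2}U_i^TY$, with $Y$ standard Gaussian, and taking expectations gives
\[
d\ge\frac{d+1}d\Tr M^2\ge\frac{(\Tr M)^2}d\ge d\prod_i(\det A_i)^{-c_i/d}.
\]
So $\Lambda\le1$. Thus \eqref{eq:func} fails when $e^{-f_i}=1_{RB_2^d}$ and $e^{-\phi}=1_{(-\infty,1]}$.

(ii) Here $c_1=c_2=\frac12$ and $\Lambda=1$. Let $e^{-\phi(t)}=\max\{t,1\}^{-3/4}$, so that $\int e^{-\phi(x^2)}dx=6$. Take
\[
e^{-f_1}=1_{[-7,1/7]}+\epsilon1_{[L,2L]},\qquad e^{-f_2}=1_{[-1/7,7]},\qquad\epsilon=\frac{7^2-7^{-2}}{3L^2}.
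\]
Then $f_1$ is centered. We have $x_1x_2\le1$ on $[-7,1/7]\times[-1/7,7]$, and $\sqrt\epsilon\le(14L)^{-3/4}$ for large $L$. So $\frac12(f_1(x_1)+f_2(x_2))\ge\phi(x_1x_2)$ everywhere, yet the left side of \eqref{eq:func} exceeds $7$.\qed

\section{Proof of Theorem \ref{thm:all}}

We combine the doubling argument of \cite{CW} with the Gaussian smoothing of \cite{LCCV}. The additional ingredient is a semicontinuity argument that yields extremizers without a reduction to log-concave measures.

\begin{proof}[Proof of \eqref{eq:all}]
Assume $D<\infty$. Then $Q_{ii}\ge0$ for all $i$. Otherwise, giving $\mu_i$ a large variance along a negative direction would send the right side of \eqref{eq:all} to $-\infty$ and the left side to $+\infty$. For $\epsilon\ge0$ and independent standard Gaussian vectors $W_j$, put
\[
\Phi_\epsilon(X)=\EE q(X)+\epsilon\EE|X|^2+\sum_ja_jh(B_jX+\sqrt\epsilon W_j).
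\]
For a tuple $\mu=(\mu_i)$, let $T_\epsilon(\mu)$ be the supremum of $\Phi_\epsilon$ over its couplings, and let $\Delta_\epsilon(\mu)=\sum_ic_ih(\mu_i)-T_\epsilon(\mu)$.

Entropy is upper semicontinuous along weakly convergent sequences with bounded second moments, and the couplings of $\mu$ form a $W_2$-compact set. Hence $T_\epsilon(\mu)\downarrow T_0(\mu)$ as $\epsilon\downarrow0$. It therefore suffices to fix $\epsilon>0$ and to show that $\Delta_\epsilon\le D$ on centered tuples.

\emph{A maximizer exists.} The independent coupling gives $T_\epsilon(\mu)\ge\epsilon\sum_i\int|x_i|^2d\mu_i-C_\epsilon$. So $\Delta_\epsilon$ has a finite supremum $M$, and maximizing sequences have bounded second moments. It remains to show that $\liminf T_\epsilon(\mu^l)\ge T_\epsilon(\mu)$ whenever $\mu^l\to\mu$ weakly with bounded second moments.

Let $X$ be a coupling of $\mu$. By gluing, there are couplings $X^l$ of $\mu^l$ with $\EE|X^l-X|\le\delta_l$, where $0<\delta_l\to0$. Let $A_l$ be the union of $\{|X^l-X|>1\}$ with an independent event of probability $\delta_l$, so that $\delta_l\le\PP(A_l)\le2\delta_l$. Define a new coupling $Y^l$ of $\mu^l$ as follows. Off $A_l$ it equals $X^l$. On $A_l$ its components keep their conditional laws but are made independent. Since $Q_{ii}\ge0$, there is a constant $C$ such that
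\[
\EE[q(Y^l);A_l]\ge-C\,\frac{|\EE[X^l;A_l]|^2}{\PP(A_l)}\ge-2C\big(\delta_l+\EE[|X|^2;A_l]\big)\longrightarrow0 .
\]
Also $\EE[q(Y^l);A_l^c]\to\EE q(X)$ by dominated convergence. Next, $Y^l\to X$ in probability, so the densities of $B_jY^l+\sqrt\epsilon W_j$ converge pointwise, and they are uniformly bounded. Fatou's lemma therefore applies to the remaining terms of $\Phi_\epsilon$, and $\liminf\Phi_\epsilon(Y^l)\ge\Phi_\epsilon(X)$. Thus $\Delta_\epsilon$ is upper semicontinuous along such sequences, and it has a centered maximizer $\mu$.

\emph{A Gaussian maximizer exists.} Let $X_i,X_i'$ be independent with law $\mu_i$, and put $X_i^\pm=(X_i\pm X_i')/\sqrt2$. The laws $\mu^+$ of the $X_i^+$ are centered. The conditional law of $X_i^-$ given $X_i^+$ is symmetric, hence also centered.

Fix $\delta>0$. Choose a coupling $X^+$ of $\mu^+$ that attains $T_\epsilon$ to within $\delta$. Given $X^+$, choose a coupling $X^-$ of the conditional laws that does the same. This can be done measurably by \cite[Proposition 7.50]{BS}. Then $X=(X^++X^-)/\sqrt2$ and $X'=(X^+-X^-)/\sqrt2$ are couplings of $\mu$. Writing $\Phi_\epsilon(X^-|X^+)$ for $\Phi_\epsilon$ of the conditional law, we get
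\begin{align*}
2\sum_ic_ih(\mu_i)&=\sum_ic_i\big(h(X_i^+)+h(X_i^-|X_i^+)\big)\\
&\le\Delta_\epsilon(\mu^+)+M+\Phi_\epsilon(X^+)+\EE\,\Phi_\epsilon(X^-|X^+)+2\delta\\
&\le\Delta_\epsilon(\mu^+)+M+\Phi_\epsilon(X)+\Phi_\epsilon(X')+2\delta .
\end{align*}
In the last step, the quadratic terms are unchanged by the rotation. For the entropy terms, put $Y^\pm=B_jX^\pm+\sqrt\epsilon W_j^\pm$ with independent noises. Then $h(Y^+)+h(Y^-|X^+)\le h(Y^+,Y^-)$, and after rotating back, subadditivity bounds this by $h(B_jX+\sqrt\epsilon W_j)+h(B_jX'+\sqrt\epsilon W_j)$.

Letting $\delta\downarrow0$ gives $2M\le\Delta_\epsilon(\mu^+)+M$, so $\mu^+$ is again a maximizer. By iteration, the central limit theorem and upper semicontinuity, some centered Gaussian tuple $\gamma$ is a maximizer. Hence $M=\Delta_\epsilon(\gamma)\le\Delta_0(\gamma)\le D$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:IBL}]
Assume $I_g>0$. The matrices used at the start of Section \ref{sec:OT} then show that $Q_{ii}\ge0$. We first check \eqref{eq:all} for Gaussians $\gamma_i=N(0,C_i)$, with $r=1$, $B_1=I$, $a_1=1$ and $D=-\log I_g$.

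Let $C>0$ maximize $\Tr(QC)+\frac12\log\det C$ among covariance matrices with diagonal blocks $C_i$. By stationarity, $Q+\frac12C^{-1}$ is block diagonal, with blocks $c_iA_i>0$. Put $f_i(x_i)=\langle x_i,A_ix_i\rangle$. The coupling $X\sim N(0,C)$ has density proportional to $e^{q-\sum c_if_i}$, so
\[
\EE q(X)+h(X)=\log\int e^{q-\sum c_if_i}+\sum_ic_i\EE f_i(X_i)\ge\log I_g+\sum_ic_ih(\gamma_i).
\]
Here we used the definition of $I_g$ and the Gibbs inequality $h(\gamma_i)\le\EE f_i(X_i)+\log\int e^{-f_i}$.

So \eqref{eq:all} holds for all centered measures. Given arbitrary centered $f_i$, apply it to the measures $\mu_{i,j}$ in \eqref{eq:trunc}. By the Gibbs inequality, each of their couplings satisfies
\[
\EE q(X)+h(X)\le\log\int e^{q-\sum c_if_i}+\sum_ic_i\int f_i\,d\mu_{i,j}.
\]
Cancel the last sum and let $j\to\infty$.
\end{proof}

\end{document}
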